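\documentclass{amsart}

\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\def \R{\mathbb R}
\def \B{\mathbb B}
\def \Z{\mathbb Z}
\def \e{\varepsilon}
\newcommand \vol[2][3]{\left|#2\right|_{#1}}
\newcommand \dist {\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title[Bodies of revolution with constant non-central sections]{A short proof of uniqueness for bodies of revolution with constant non-central sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Haddad and Ryabogin proved that a symmetric convex body of revolution in $\R^4$, whose sections by the hyperplanes tangent to an interior unit ball with the same center all have volume $A$, is a Euclidean ball, provided $A$ lies in a certain set of positive Hausdorff dimension.
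	We give a short proof in which the only arithmetic estimate is Dirichlet's approximation theorem.
	It needs no central symmetry, and it applies to a set of values $A$ of infinite Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

An origin-symmetric convex body can be recovered from the volumes of its central hyperplane sections (see \cite{gardner}). Much less is known when the hyperplanes miss the origin.
Barker and Larman \cite{barker} asked whether a convex body in $\R^n$, having the unit Euclidean ball $\B_n$ in its interior, is determined by the volumes of its sections by the hyperplanes tangent to $\B_n$.

The answer is affirmative within the class of polytopes, by a theorem of Yaskin \cite{yaskin}.
When all the sections have the same volume, the question is whether the body must be a ball.
This is true in the plane (Santal\'o \cite{santalo}), and in $\R^3$ if the body also has the volume of the expected ball (Yaskin and Yaskina \cite{yaskina}).
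Haddad and Ryabogin \cite[Theorem 1]{HR} proved it for origin-symmetric bodies of revolution in $\R^4$, when the common volume belongs to a set of positive Hausdorff dimension.
The approximate counterexamples found later by Haddad \cite{haddad} suggest that some restriction on this volume is necessary.

We give a short proof of the theorem of Haddad and Ryabogin, in the following stronger form. Here $\vol[k]{\,\cdot\,}$ stands for $k$-dimensional Lebesgue measure.

\begin{theorem}
	\label{thm_main}
	There is a Borel set $\mathbb A \subseteq (0,\infty)$, with
	\begin{equation}
		\label{eq_density}
		\vol[1]{[0,T] \setminus \mathbb A} = O(T^{2/3}) \quad \text{as } T \to \infty,
	\end{equation}
	for which the following holds.

	Let $C \subseteq \R^4$ be a convex body of revolution about a line through the origin, with $\B_4$ in its interior, and let $A \in \mathbb A$.
	If $\vol{C \cap H} = A$ for all hyperplanes $H$ tangent to $\B_4$, then $C$ is a Euclidean ball centered at the origin.
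\end{theorem}

By \eqref{eq_density}, the set $\mathbb A$ has infinite measure, and hence Hausdorff dimension $1$.
The axis of an origin-symmetric body of revolution contains its centroid, the origin, so Theorem \ref{thm_main} includes \cite[Theorem 1]{HR}.

The geometric ideas come from \cite{HR}.
One follows an orbit of an irrational rotation on the circle that should bound the profile of $C$.
The orbit can leave the boundary of the profile only near the axis, and convexity makes the dangerous arc quadratically small in terms of two earlier visits near the axis.
The angles of the orbit are the \emph{odd} multiples of a fixed angle, which is pointed out in \cite[Section 4]{HR} as an obstacle to finding such visits with Dirichlet's theorem.
The proof there continues with continued fractions whose coefficients have prescribed parity, a numerical verification of finitely many inequalities, and a dimension theorem of Good.

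Our simplification is to look only at the first point where the orbit leaves the boundary, and to go \emph{backwards} from it.
This point is already near the axis, and the earlier angles differ from its angle by \emph{even} multiples, to which Dirichlet's theorem does apply.
One application supplies both visits, and shows that the rotation number has an exceptionally good rational approximation.
A convergent series then bounds the measure of the exceptional values.

Section \ref{sec_area} contains the geometry, with full proofs.
In Section \ref{sec_rotation} we define $\mathbb A$ and prove uniqueness, and in Section \ref{sec_measure} we prove \eqref{eq_density}.
Section \ref{sec_remarks}, which is not needed for Theorem \ref{thm_main}, compares $\mathbb A$ with the set used in \cite{HR}.

\section{The area equation along a tangent line}
\label{sec_area}

Throughout, $C$ is a body of revolution as in Theorem \ref{thm_main}, whose tangent sections have a common volume $A>0$.
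Taking the first coordinate axis as the axis of revolution, we write
\[C = \{(x,w) \in I \times \R^3 : |w| \leq f(x)\}, \qquad K = \{(x,y) \in I \times \R : |y| \leq f(x)\},\]
where $I$ is a compact interval and $f \geq 0$ is concave.
The profile $K$ is a planar convex body, symmetric about the $X$ axis, with $\B_2$ in its interior.
We identify its plane with $\mathbb C$.

Define $r>0$, $\alpha \in (0,\pi/2)$ and $R>1$ by
\begin{equation}
	\label{eq_parameters}
	A = \tfrac 43 \pi r^3, \qquad 1+ir = R e^{i\alpha}.
\end{equation}
Thus $r = \tan \alpha$ and $R = 1/\cos \alpha$.
We want to show that $\partial K$ is the circle $S_R$ of radius $R$ about the origin.

\subsection{Differentiating the volume of the section}

The line $L_\theta$ tangent to $\B_2$ at $e^{i\theta}$ is parametrized by arc length as
\[e^{i\theta}(1+it) = (\cos\theta - t \sin\theta,\ \sin\theta + t\cos\theta), \qquad t \in \R.\]
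It meets $K$ for $-a \leq t \leq b$, where $a = a(\theta)$ and $b = b(\theta)$ are positive.
Since $L_\theta$ passes through the interior of $K$, the two ends of this chord are its only points on $\partial K$.

The next identity is a form of \cite[Proposition 2]{HR}, and appears in these coordinates in \cite[Section 2.2]{haddad}. See \cite{NRZ} for earlier computations of this kind.

\begin{lemma}
	\label{lem_area}
	If $\sin\theta \neq 0$, then
	\begin{equation}
		\label{eq_area}
		\int_{-a}^{b} t(\sin\theta + t\cos\theta)\,dt = \int_{-r}^{r} t(\sin\theta + t\cos\theta)\,dt.
	\end{equation}
\end{lemma}
\begin{proof}
	Reflection in the $X$ axis replaces $(\theta,t)$ by $(-\theta,-t)$ and preserves both integrals, so let $\sin\theta>0$.
	Then $L_\theta$ is the graph of $\ell_\theta(x) = (1-x\cos\theta)/\sin\theta$.
	The section of $C$ by $L_\theta \times \R^2$ consists of one disc of area $\pi(f(x)^2 - \ell_\theta(x)^2)$ over each point of the chord.
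	As $|dx| = \sin\theta\,|dt|$,
	\[A \sin\theta = \pi \int_I \max\{f(x)^2 - \ell_\theta(x)^2, 0\}\,dx.\]
	The integrand is locally Lipschitz in $\theta$, uniformly in $x$.
	It is differentiable at a given $\theta$ except possibly for the two values of $x$ with $(x,\ell_\theta(x)) \in \partial K$.
	We may therefore differentiate under the integral sign.
	On the chord we have $\ell_\theta(x) = \sin\theta + t\cos\theta$ and $\partial_\theta \ell_\theta(x) = (x-\cos\theta)/\sin^2\theta = -t/\sin\theta$, so
	\[A\cos\theta = 2\pi \int_{-a}^{b} t(\sin\theta + t\cos\theta)\,dt.\]
	Hence both sides of \eqref{eq_area} equal $\frac 23 r^3 \cos\theta$.
\end{proof}

\subsection{Chords with only one end on the circle}

The following statement collects what we need of the geometric observations in \cite[Propositions 5 and 6]{HR}.

\begin{proposition}
	\label{prop_chord}
	Suppose that $\sin\theta \neq 0$, $a(\theta) = r$ and $b(\theta) \neq r$.
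	\begin{enumerate}[label = (\alph*), ref = \alph*]
		\item \label{item_cross}
		The line $L_\theta$ crosses the $X$ axis at a point $z = e^{i\theta}(1+is)$ with $s > \frac 23 r$.
		\item \label{item_convex}
		If two points of $S_R \cap \partial K$ make angles $0<\varphi<\psi<\pi/2$ with the ray from $0$ through $z$, then $|z|$ belongs to the interval
		\[J(\varphi,\psi) = \left[R\cos\varphi,\ R\,\frac{\cos\frac{\psi-\varphi}2}{\cos\frac{\psi+\varphi}2}\right] \subseteq \left[R\cos\psi,\ \frac R{\cos\psi}\right].\]
	\end{enumerate}
\end{proposition}
\begin{proof}
	Since $a=r$, Lemma \ref{lem_area} gives $\int_r^b t(\sin\theta + t\cos\theta)\,dt = 0$.
	This says that $\sin\theta + s\cos\theta = 0$, where
	\[s = \frac{\int_r^b t^2\,dt}{\int_r^b t\,dt} = \frac 23\left(r + \frac{b^2}{b+r}\right) > \frac 23 r,\]
	which proves \eqref{item_cross}.

	For \eqref{item_convex}, reflect in the $Y$ axis if necessary so that the ray is the positive $X$ axis, and let $(\rho,0)$ be its point on $\partial K$.
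	Being a weighted mean, $s$ lies strictly between $r$ and $b$.
	If $r<s<b$, then $z \in K$ and $|z|>R$. If $b<s<r$, then $z \notin K$ and $|z|<R$.
	In both cases $|z|$ is between $R$ and $\rho$.
	As $R \in J(\varphi,\psi)$, it is enough to show that $\rho \in J(\varphi,\psi)$.

	The four points $Re^{\pm i\varphi}$, $Re^{\pm i\psi}$ lie on $\partial K$.
	The midpoint of the first two is in $K$, so $\rho \geq R\cos\varphi$.
	The line through $Re^{i\psi}$ and $Re^{i\varphi}$ meets the axis at $(x_0,0)$, where $x_0$ is the right endpoint of $J(\varphi,\psi)$, and $Re^{i\varphi}$ lies strictly between $Re^{i\psi}$ and $(x_0,0)$.
	If $\rho > x_0$, then $(x_0,0)$ would be interior to $K$, and so would $Re^{i\varphi}$. Thus $\rho \leq x_0$.
\end{proof}

\section{Rotating back from the first exit}
\label{sec_rotation}

For $x \in \R$ put $\|x\| = \dist(x,\pi\Z)$. This is the angle between $e^{ix}$ and the $X$ axis.

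\begin{definition}
	\label{def_A}
	With $r$ and $\alpha$ as in \eqref{eq_parameters}, let $\mathbb A$ consist of those $A>0$ for which $r \geq 100$, $\alpha/\pi$ is irrational, and
	\begin{equation}
		\label{eq_diophantine}
		\|n\alpha\| \geq \frac{10^4}{r n^2} \quad \text{for every odd integer } n \geq r.
	\end{equation}
\end{definition}

The constants are chosen for convenience only.
We use Dirichlet's theorem in the following form \cite[Chapter I, Theorem 1A]{schmidt}: for real numbers $\gamma$ and $Q>1$, there is an integer $l$ with $1 \leq l < Q$ and $\dist(l\gamma,\Z) \leq 1/Q$.

\begin{theorem}
	\label{thm_rotation}
	If $A \in \mathbb A$, then $C = R\B_4$.
\end{theorem}
\begin{proof}
	\emph{Step 1: the first exit.}
	For odd $j \geq 1$ let $u_j = Re^{ij\alpha}$.
	The section of $C$ by the hyperplane $x=1$ is a ball of radius $f(1)$ and volume $A$.
	Hence $f(1)=r$ and $u_1 = 1+ir \in \partial K$.
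	The points $u_j$ are dense in $S_R$ because $\alpha/\pi$ is irrational.
	If they all lie on $\partial K$, then $S_R \subseteq \partial K$, so $K = R\B_2$ and we are done.

	Otherwise, let $n \geq 3$ be the least odd number with $u_n \notin \partial K$, and put $\theta = (n-1)\alpha$. Then $\sin\theta \neq 0$ and
	\[u_{n-2} = e^{i\theta}(1-ir) \in \partial K, \qquad u_n = e^{i\theta}(1+ir) \notin \partial K,\]
	so $a(\theta) = r \neq b(\theta)$.
	Take $z$ and $s$ from Proposition \ref{prop_chord} and let $\beta = \arctan s$.
	The arguments of $u_n$ and $z$ are $\theta+\alpha$ and $\theta+\beta$, and $z$ is on the $X$ axis. Writing $\delta$ for the angle between $u_n$ and $z$, we have
	\begin{equation}
		\label{eq_delta}
		\delta = |\alpha-\beta| = \|n\alpha\|, \qquad \tan\beta > \tfrac 23 r, \qquad |z| = 1/\cos\beta.
	\end{equation}

	\emph{Step 2: two earlier points.}
	Since $0 < \frac\pi2 - \alpha < \frac 1r$ and $0 < \frac\pi2 - \beta < \frac 3{2r}$, we have $\delta < 2/r$.
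	As $n$ is odd,
	\[\frac\pi2 = \left\|\frac{n\pi}2\right\| \leq \|n\alpha\| + n\left(\frac\pi2-\alpha\right) < \frac{n+2}r,\]
	and therefore $n > r \geq 100$.

	By Dirichlet's theorem with $\gamma = \alpha/\pi$ and $Q = n/4$, there is an integer $1 \leq l < n/4$ such that $2l\alpha$ is within $8\pi/n$ of $2\pi\Z$.
	The points $u_{n-2l}$ and $u_{n-4l}$ thus make angles at most $\delta + 16\pi/n < 1$ with the ray through $z$.
	These angles are $\|(n-2l)\alpha\|$ and $\|(n-4l)\alpha\|$, which are non-zero and distinct by irrationality.
	Name them so that
	\begin{equation}
		\label{eq_angles}
		0 < \varphi < \psi \leq \delta + \frac{16\pi}n < 1.
	\end{equation}

	\emph{Step 3: convexity.}
	Both points lie on $\partial K$, by the minimality of $n$.
	Proposition \ref{prop_chord}\eqref{item_convex} gives $1/\cos\beta \in J(\varphi,\psi)$, so $\cos\psi \leq \cos\alpha/\cos\beta \leq 1/\cos\psi$.
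	Now $\tan t \geq \frac 23 r$ between $\alpha$ and $\beta$, while $\tan t \leq 2t$ on $[0,1]$. Hence
	\[\frac 23 r\delta \leq \left|\int_\alpha^\beta \tan t\,dt\right| = \left|\log\frac{\cos\alpha}{\cos\beta}\right| \leq -\log\cos\psi = \int_0^\psi \tan t\,dt \leq \psi^2.\]
	By \eqref{eq_angles},
	\[\psi^2 \leq 2\delta^2 + \frac{512\pi^2}{n^2} < \frac{r\delta}{15} + \frac{6000}{n^2}.\]
	Together these give $\|n\alpha\| = \delta < 10^4/(rn^2)$, contrary to \eqref{eq_diophantine}.
\end{proof}

\section{Measure of the set $\mathbb A$}
\label{sec_measure}

The set $\mathbb A$ is clearly Borel, so the next proposition completes the proof of Theorem \ref{thm_main}.

\begin{proposition}
	\label{prop_measure}
	The set $\mathbb A$ satisfies \eqref{eq_density}.
\end{proposition}
\begin{proof}
	For an integer $n \geq 1$ and $\tau>0$, the set $\{\alpha \in (0,\pi/2) : \|n\alpha\| < \tau\}$ has measure at most $\tau$.
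	Fix $\lambda \geq 100$. The angles $\alpha$ with $\lambda \leq r \leq 2\lambda$ that violate \eqref{eq_diophantine} thus form a set of measure at most
	\[\sum_{n \geq \lambda,\ n \text{ odd}} \frac{10^4}{\lambda n^2} \leq \frac{10^4}{\lambda^2}.\]
	The rational multiples of $\pi$ add only a null set.
	In this range $dA/d\alpha = 4\pi r^2(1+r^2) = O(\lambda^4)$, so the values $A \notin \mathbb A$ with $\lambda \leq r \leq 2\lambda$ have measure $O(\lambda^2)$.
	Since $A \leq T$ implies $r \leq T^{1/3}$, summing over $\lambda = 100 \cdot 2^k \leq T^{1/3}$, $k \geq 0$, proves \eqref{eq_density}.
\end{proof}

\section{Concluding Remarks}
\label{sec_remarks}

The set used by Haddad and Ryabogin, which we call $\mathbb A_0$, is defined differently from ours.
For odd $n \geq 5$ let $\varphi_n < \psi_n$ be the two smallest of the numbers $\|\alpha\|, \|3\alpha\|, \ldots, \|(n-2)\alpha\|$.
In our notation, \cite[Definitions 7 and 8]{HR} say that $A \in \mathbb A_0$ when $r>2$, $\alpha/\pi$ is irrational, and there is no odd $n \geq 5$ and $\beta \in [0,\pi/2)$ with
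\begin{equation}
	\label{eq_HR}
	|\alpha-\beta| = \|n\alpha\| \quad \text{and} \quad 1/\cos\beta \in J(\varphi_n,\psi_n).
\end{equation}

Step 1 also recovers the explicit statement \cite[Theorem 9]{HR}, that an origin-symmetric $C$ is a ball for every $A \in \mathbb A_0$.
Indeed, that step uses only the irrationality of $\alpha/\pi$.
A first exit at $n=3$ would give $s = -\tan 2\alpha = 2r/(r^2-1) < \frac 23 r$, which is impossible.
If $n \geq 5$, the symmetry of $K$ in both axes provides points of $S_R \cap \partial K$ at angles $\varphi_n$ and $\psi_n$ from the ray through $z$.
Then \eqref{eq_delta} and Proposition \ref{prop_chord}\eqref{item_convex} give \eqref{eq_HR}, so $A \notin \mathbb A_0$.

Finally, \cite[Question 15]{HR} asks whether $\mathbb A_0$ has positive Lebesgue measure. Steps 2 and 3 show that it does.

\begin{proposition}
	We have $\mathbb A \subseteq \mathbb A_0$.
\end{proposition}
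\begin{proof}
	Suppose that $A \in \mathbb A$ and that $n,\beta$ satisfy \eqref{eq_HR}.
	Put $\delta = \|n\alpha\|$ and $\e = \pi/2-\alpha < 1/100$.
	From $\varphi_n \leq \|3\alpha\| = \pi/2-3\e$ we get
	\[1/\cos\beta \geq R\cos\varphi_n \geq \sin 3\e/\sin\e > 2,\]
	so $\beta > \pi/3$ and $\delta < \pi/6$.
	It follows that $\varphi_n \leq \|(n-2)\alpha\| \leq \delta+2\e < \pi/4$, and so $\tan\beta > R\cos\varphi_n - 1 > r/\sqrt2 - 1 > \frac 23 r$.

	The estimates of Step 2 now apply. They give $n>r$, and two distinct numbers among $\|\alpha\|, \|3\alpha\|, \ldots, \|(n-2)\alpha\|$ that do not exceed $\delta + 16\pi/n$.
	Thus \eqref{eq_angles} holds for $\varphi_n,\psi_n$.
	Since $1/\cos\beta \in J(\varphi_n,\psi_n)$, the computation of Step 3 contradicts \eqref{eq_diophantine}.
\end{proof}

\end{document}
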